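\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Explicit low-rank matrix recovery]{Explicit stable low-rank matrix
recovery with doubly logarithmic overhead in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: low-rank matrices, deterministic measurements,
nuclear norm, null space property, Kashin representation, extractors.}

\begin{abstract}
We construct, in deterministic polynomial time,
$nr\,2^{O((\log\log r)^3)}(\log\log n)^{O(1)}$ rank-one measurements from
which a convex program recovers every real $n\times n$ matrix of rank at
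most $r$. No incoherence, symmetry or positivity is assumed. Recovery is
stable for approximately low-rank matrices, with absolute constants, and it
tolerates noise of unknown size. At least $nr$ measurements are necessary.
Our overhead depends on the dimension only through $\log\log n$, and for
polylogarithmic ranks it is smaller than every power of $\log n$. We also
obtain explicit sketches with operator norm error $\epsilon$ times the
nuclear norm, whose size is optimal for every $\epsilon$ up to a power of
$\log\log n$.
\end{abstract}
\maketitle

\section{Introduction}
Consider the observation model
\begin{equation}\label{model}
y=\A(X)+\xi ,
\end{equation}
where $X$ is an unknown real $n\times n$ matrix,
$\A:\R^{n\times n}\to\R^m$ is a linear map that we may choose, and $\xi$ is
an arbitrary error. The number $m$ of measurements should be much smaller
than $n^2$, and we suppose that
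\begin{itemize}
\item[(i)] $X$ has rank at most $r$, or
\item[(ii)] $X$ is close to a matrix of rank $r$.
\end{itemize}
The problem is to write down, without randomness, one map $\A$ that works
for all such $X$. Here are two situations where this matters.

\smallskip\noindent{\bf Example 1. Fixed designs.} In trace regression and
bilinear inverse problems, one design is built and then used for many
targets. A random design is good with high probability, but no efficient
test is known to confirm that a given draw is good.

\smallskip\noindent{\bf Example 2. Adaptive data streams.} A matrix is
changed by additive updates and only $\A(X)$ is stored. If the updates depend
on earlier answers, then $X$ depends on $\A$, and a guarantee for each fixed
$X$ is of no use.

\smallskip
For random maps the theory is well developed. Nuclear norm minimization
succeeds with $O(nr)$ Gaussian measurements (Recht, Fazel and Parrilo (2010),
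Cand\`es and Plan (2011)). Pauli measurements and samples from projective
designs cost additional powers of $\log n$ (Gross (2011), Kueng, Rauhut and
Terstiege (2017)).

Much less is available without randomness. Forbes and Shpilka (2012) give
$O(nr)$ explicit measurements and an algebraic decoder, with no guarantee
under noise or under (ii). Heiman, Schechtman and Shraibman (2014) and
Bhojanapalli and Jain (2014) observe the entries of $X$ on the edges of an
expander. They need a bound on a factorization norm of $X$ or incoherence of
its singular vectors. Alexeev, Bandeira, Fickus and Mixon (2014) combine an
expander with a frame for phase retrieval, and their stability result uses a
random frame. One can insert the explicit Euclidean sections of Indyk (2007)
or of Guruswami, Lee and Razborov (2010) into such a scheme. The resulting
bound is quadratic in $r$, with an overhead larger than every power of
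$\log n$. For sparse vectors, K\"ummerle and Mixon (2026) recently obtained
explicit restricted isometries of order $m^{2/3-o(1)}$. We avoid restricted
isometries and prove a null space property directly.

This paper shows that explicit measurements can be nearly linear in $nr$ in
number, and that no factor $\log n$ has to be paid for derandomization when
the rank is moderate. We separate the cost of the dimension from the cost of
the rank. The singular vectors of $X$ are first spread over the coordinates of
a redundant frame, at the price of a power of $\log\log n$. The coordinates are
then grouped into blocks which see all singular directions evenly. This uses
an extractor that is secure against quantum side information, applied to
strings whose length is governed by $r$. Finally we observe a sparse set of
pairs of blocks.

We do not reach the optimal order $nr$. Section~\ref{further} says what is
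left open.

\section{Notation and Basic Definitions}
Logarithms are in base $2$. The letter $C$ denotes absolute constants that
may change from line to line. We set
$$L(t)=\log\log(t+4),\qquad \Lambda=2^{L(r)^3}L(n).$$
The $\ell_p$ norm of a vector is $|x|_p$. For a matrix $H$ with singular
values $\sigma_1(H)\ge\sigma_2(H)\ge\dots$, the operator, Frobenius and
nuclear norms are $\|H\|$, $\|H\|_F$ and $\|H\|_*$. We write $H_k$ for a best
approximation of rank $k$, and $e_r(H)=\|H-H_r\|_*$. If $\mathcal C$ is a set
of row indices, $Y_{\mathcal C}$ is the corresponding submatrix of $Y$.

An object is \emph{explicit} if a deterministic algorithm computes it in a
polynomial number of arithmetic operations, square roots included. A matrix
$F$ is an \emph{isometry} if $F^TF=I$. The map $\A$ is a \emph{contraction} if
$|\A(H)|_2\le\|H\|_F$ for all $H$. It has \emph{rank-one measurements} if each
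coordinate has the form $H\mapsto f^THf'$.

\begin{definition}
A \emph{$K$-frame} for $\R^n$ is an isometry $F\in\R^{N\times n}$ with
$N\le Kn$ such that every $x\in\R^n$ can be written as $x=F^Tz$ with
$|z|_\infty\le K|x|_2/\sqrt N$.
\end{definition}
Such a $z$ is a Kashin representation of $x$, in the terminology of
Lyubarskii and Vershynin (2010).

\section{The Estimator}
We use the following robust null space property, in the form studied by
Kabanava, Kueng, Rauhut and Terstiege (2016):
\begin{equation}\label{nsp}
\|H_r\|_F\le\frac{\|H\|_*}{4\sqrt r}+\kappa\,|\A(H)|_2
\qquad\text{for all }H\in\R^{n\times n}.
\end{equation}

\begin{definition}
Given $\A$ and $\kappa$ satisfying \eqref{nsp}, the estimator $\widehat X$ is
any solution of
\begin{equation}\label{est}
\min_{Z\in\R^{n\times n}}\ \|Z\|_*+4\sqrt r\,\kappa\,|y-\A(Z)|_2 .
\end{equation}
\end{definition}
This is a semidefinite program. The residual is not squared, as in the
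square-root Lasso of Belloni, Chernozhukov and Wang (2011), so the size of
$\xi$ need not be known. Our construction supplies the number $\kappa$.

\section{Overview of the Main Results}
For all $1\le r\le n$ we construct a contraction with $m\le nr\Lambda^C$
rank-one measurements such that, for every $X$ and $\xi$,
$$\|\widehat X-X\|_F\le\frac{3e_r(X)}{\sqrt r}
+\Lambda^C\sqrt{\frac nr}\,|\xi|_2 .$$
For bounded rank, $m=n(\log\log n)^{O(1)}$. More generally,
$m=nr(\log n)^{o(1)}$ whenever $L(r)^3=o(L(n))$. This covers all
$r\le2^{(\log\log n)^{O(1)}}$. For every rank, $m=rn^{1+o(1)}$.

Section~\ref{flat} presents the three ingredients of the construction.
Section~\ref{bounds} states the main theorem. Section~\ref{further} treats
operator norm error and optimality. The appendix lists the published results
that we use and contains the proofs.

\section{Flat Representations}\label{flat}
The first ingredient turns flatness into a sampling bound. It is a block
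version of the expander argument of Heiman, Schechtman and Shraibman (2014).

\begin{proposition}\label{p:sample}
Let $F$ be an isometry with $n$ columns whose rows are partitioned into $M$
cells of at most $b$ rows, and let $0<\delta\le1$. One can compute from $F$ a
contraction $\A$ with at most $CMb^2/\delta^2$ rank-one measurements and the
following property. If $Y$ and $Y'$ have $k$ columns and
$\|Y_{\mathcal C}\|^2,\|Y'_{\mathcal C}\|^2\le\Theta/M$ for every cell
$\mathcal C$, then for all $H$
\begin{equation}\label{sample}
|\langle F^TYY'^TF,H\rangle|\le\delta\Theta\|H\|_*
+\Theta\sqrt k\,(1+\delta\sqrt M)\,|\A(H)|_2 .
\end{equation}
\end{proposition}

To apply it, we must represent the singular vectors of an arbitrary matrix by
such $Y$ and $Y'$. For a single vector, a frame is enough.

\begin{proposition}\label{p:frame}
For every $n$ there is an explicit $L(n)^C$-frame for $\R^n$.
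\end{proposition}

This proposition is auxiliary, and we claim no priority for it. We include a
proof because the constructions cited in the introduction give larger
parameters. The proof follows Indyk (2007) in combining an extractor with
local orthogonal transforms. To avoid one copy of the signal for each seed of
the extractor, we give different seeds to different coordinates of a short
inner frame. Similar devices appear in coding theory, in Justesen (1972) and
in Alon, Edmonds and Luby (1995).

For $k$ vectors, a $K$-frame gives a matrix $Y$ with short rows. Using single
rows as cells would make the number of measurements quadratic in the rank. We
need cells of about $k$ rows on which the operator norm of $Y$ is small. This
fails for any fixed partition, because the rows in a cell may be parallel. The
next proposition shows that a short list of partitions suffices. Its length
does not depend on $N$.

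\begin{proposition}\label{p:block}
Let $1\le k\le N$ and $\Gamma\ge2$. There are integers $M,b,R$ with
$$k\le b\le C\Gamma k,\qquad Mb\le4N,\qquad\log R\le CL(\Gamma k)^3,$$
and $R$ partitions of $\{1,\dots,N\}$, computable in time polynomial in $NR$,
with the following properties. Each partition has $2M$ cells, possibly empty,
of size at most $b$. If $Y\in\R^{N\times k}$ has rows of squared length at
most $a$, and $\|Y\|^2\le\beta$, then $Y=Y^{(0)}+Y^{(1)}+\dots+Y^{(R)}$, where
$$\|Y^{(0)}\|^2\le\beta,\qquad\|Y^{(0)}\|_F^2\le\frac{84Na}{\Gamma},\qquad
\|Y^{(p)}_{\mathcal C}\|^2\le\frac{2\beta\lceil\log\Gamma\rceil^2}{M}$$
for every $p\ge1$ and every cell $\mathcal C$ of the $p$th partition.
\end{proposition}

The idea is to view a row index as a weak random source, and the row itself as
quantum side information about that source. The partitions imitate the zig-zag
construction of extractors for sources of high entropy (Goldreich and Wigderson
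(1997), Reingold, Vadhan and Wigderson (2002)). The proposition is close in
spirit to the robust subspace designs of Apers, Edenhofer, Mathieu-Bloise and
Mukhopadhyay (2026).

\section{Null Space Property and Error Bounds}\label{bounds}
\begin{theorem}\label{t:main}
For all $1\le r\le n$ there is an explicit contraction $\A$ with
$m\le nr\Lambda^C$ rank-one measurements that satisfies \eqref{nsp} with an
explicit $\kappa\le\Lambda^C\sqrt{n/r}$.
\end{theorem}

\begin{theorem}\label{t:rec}
For this map, for every $X$ and $\xi$ in \eqref{model}, every solution of
\eqref{est} satisfies
$$\|\widehat X-X\|_*\le4e_r(X)+16\sqrt r\,\kappa|\xi|_2,\qquad
\|\widehat X-X\|_F\le\frac{3e_r(X)}{\sqrt r}+12\kappa|\xi|_2 .$$
\end{theorem}
In particular, recovery is exact in case (i) when $\xi=0$. The constants in
front of $e_r(X)$ do not depend on $n$ or $r$.

\section{Further Results and Limitations}\label{further}
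For error in operator norm the factor depending on $r$ disappears.

\begin{theorem}\label{t:op}
Let $n^{-1/2}\le\epsilon\le1/2$. There is an explicit contraction $\A$ with
$m\le L(n)^Cn/\epsilon^2$ rank-one measurements such that, for all $H$,
$$\|H\|\le\epsilon\|H\|_*+L(n)^C\epsilon\sqrt n\,|\A(H)|_2 .$$
Conversely, every linear map whose kernel satisfies
$\|H\|\le\epsilon\|H\|_*$ has $m\ge n/(16\epsilon^2)$.
\end{theorem}
Thus, without noise, a matrix of least nuclear norm consistent with $\A(X)$ is
within $2\epsilon\|X\|_*$ of $X$ in operator norm.

Both parameters in Theorem~\ref{t:main} are optimal up to powers of $\Lambda$.
Recovering the matrices supported on $r$ columns requires $m\ge nr$. Also, if
$E_{ij}$ are the matrix units, a contraction satisfies
$\sum_{i,j}|\A(E_{ij})|_2^2\le m$. Applying \eqref{nsp} to the unit with the
smallest image gives $\kappa\ge3n/(4\sqrt m)$.

Whether $O(nr)$ explicit measurements can satisfy \eqref{nsp} remains open.
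When $r$ is a power of $n$, our overhead is $2^{O((\log\log n)^3)}$, so the
doubly logarithmic bound concerns small and moderate ranks. The exponents $C$
are large, and we do not propose the construction for practical use.

\section{Appendix}
\subsection{Published Results Used in the Proofs}\label{tools}

\smallskip\noindent{\bf (A) Extractors} (De, Portmann, Vidick and Renner
(2012), Corollary 5.4). There is an absolute constant $c_0\ge1$ with the
following property. For integers $t\ge2$ and $1\le v\le t$, and for
$0<\varepsilon<1/2$, there are efficiently computable maps
$h_1,\dots,h_S:\{0,1\}^t\to\{0,1\}^v$ with
$\log S\le c_0\log^3(t/\varepsilon)$ such that the following holds for all $k$.
Let $(\rho_u)_{u\in\{0,1\}^t}$ be positive semidefinite $k\times k$ matrices
whose sum $\rho$ has trace $1$. If $\rho_u\preceq\gamma I$ for all $u$, and
$\gamma k\le\varepsilon^42^{-v}/c_0$, then
\begin{equation}\label{ext}
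\frac1S\sum_{s=1}^S\ \sum_{w\in\{0,1\}^v}
\Big\|\sum_{u:\,h_s(u)=w}\rho_u-2^{-v}\rho\Big\|_*\le2\varepsilon .
\end{equation}
This is their quantum-proof strong extractor with entropy loss
$4\log(1/\varepsilon)+O(1)$. Indeed, our hypothesis makes the conditional
min-entropy of $u$ at least $\log(1/(\gamma k))$.

\smallskip\noindent{\bf (B) Sparsifiers} (Batson, Spielman and Srivastava
(2012)). For $M\ge1$ and $0<\delta\le1$ there is an explicit $M\times M$ matrix
$B$ with at most $CM/\delta^2$ nonzero entries and
$\|B-\mathbf1\mathbf1^T/M\|\le\delta$. To see this, sparsify the complete
graph. This gives a Laplacian $\mathcal L$ with $O(M/\delta^2)$ edges that lies
between $MI-\mathbf1\mathbf1^T$ and $1+\delta$ times this matrix. Take
$B=I-\mathcal L/M$.

\smallskip\noindent{\bf (C) Expanders} (Gabber and Galil; see Hoory, Linial and
Wigderson (2006), Theorem 8.2). For every $g\ge1$ there are eight explicit
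permutations of $g^2$ points whose average matrix has norm at most $5\sqrt2/8$
on vectors of mean zero. If $V$ is a power of $8$, the words of length
$\log_8V$ give $V$ permutations for which this norm is at most $V^{-1/18}$.

\smallskip\noindent{\bf (D) Weil's bound.} Let $\chi$ be the quadratic
character modulo an odd prime $P$. If $f$ is monic of degree $4$ and is not a
square, then $|\sum_{x\in\mathbb F_P}\chi(f(x))|\le3\sqrt P$.

\smallskip\noindent{\bf (E) Euclidean sections} (Guruswami, Lee and Razborov
(2010)). For large $D$ there is an explicit $D$-dimensional subspace of
$\R^{2D}$ on which $\sqrt{2D}\,|z|_2\le K|z|_1$, where
$K=(\log\log D)^{O(\log\log D)}$. By the Hahn--Banach theorem, an orthonormal
basis of this subspace is a $K$-frame for $\R^D$.

\subsection{Proof of Proposition \ref{p:sample}}
Take $B$ from (B), indexed by the cells, and put $Z=FHF^T$. Let $\A(H)$ list
the entries of the blocks $Z_{\mathcal C\mathcal C'}$ for which
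$B_{\mathcal C\mathcal C'}\ne0$. These are at most $CMb^2/\delta^2$ rank-one
measurements. The matrices $Z$ and $H$ have the same nonzero singular values,
so $\A$ is a contraction.

We have $\langle F^TYY'^TF,H\rangle=\langle YY'^T,Z\rangle$. Write
$YY'^T=W_1+W_2$, where $W_1$ has blocks
$MB_{\mathcal C\mathcal C'}Y_{\mathcal C}Y_{\mathcal C'}'^T$. Then
$$W_2=M\operatorname{diag}(Y_{\mathcal C})\,
\big((\mathbf1\mathbf1^T/M-B)\otimes I_k\big)\,
\operatorname{diag}(Y'_{\mathcal C})^T,$$
so $\|W_2\|\le\delta\Theta$. The matrix $W_1$ is supported on the observed
blocks. Since $\|Y_{\mathcal C}Y_{\mathcal C'}'^T\|_F\le\sqrt k\,\Theta/M$, we
get
$$\|W_1\|_F\le\Theta\sqrt k\,\|B\|_F\le\Theta\sqrt k\,(1+\delta\sqrt M).$$
These two bounds give \eqref{sample}. \qed

\subsection{Proof of Proposition \ref{p:frame}}
We need two lemmas.

\begin{lemma}\label{l:paley}
For $q\ge4$ there is an explicit isometry $W\in\R^{2q\times q}$ such that
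$|Wx|_4^4\le70|x|_2^4/q$ whenever $x$ has at most $4q^{1/4}$ nonzero entries.
\end{lemma}
\noindent{\bf Proof.} Choose a prime $q<P<2q$. For $a=1,\dots,q$, let the $a$th
column of $\sqrt P\,W$ consist of the numbers $\chi(t+a)$, $t\in\mathbb F_P$,
followed by one entry $1$ and then by zeros. The sum
$\sum_t\chi(t+a)\chi(t+a')$ equals $P-1$ if $a=a'$, and $-1$ otherwise. Hence
$W$ is an isometry.

Expand $P^2|Wx|_4^4$ as a sum over quadruples of columns. The quadruples that
split into two equal pairs contribute at most $3(P+1)|x|_2^4$. By (D), the
others contribute at most $(3\sqrt P+1)|x|_1^4$. Since
$|x|_1^4\le16\sqrt q\,|x|_2^4$, the total is at most $70P|x|_2^4$. \qed

\begin{lemma}\label{l:boot}
Let $n$ be sufficiently large, $t=\lceil\log n\rceil$, and
$D=2^{\lceil c_0\log^3(t^5)\rceil}$. From a $K$-frame $E$ for $\R^D$ with
$2\le K\le t$, one can compute in polynomial time a $(KL(n))^C$-frame for
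$\R^n$.
\end{lemma}
\noindent{\bf Proof.} Choose $M=2^u$ with $n\le MD<2n$. It suffices to treat
$\R^{MD}$ and then delete columns. Let $D'\in[D,KD]$ be the number of rows of
$E$. We call these rows \emph{channels}. Set
$$J=\lceil13\log t\rceil,\qquad\varepsilon=\frac1{64JK^2},\qquad
\ell_0=\lceil8\log(2c_0/\varepsilon^4)\rceil,\qquad
\ell_{j+1}=\lfloor9\ell_j/8\rfloor .$$
Let $j_*$ be the first index with $\ell_{j_*}\ge3u/4$. As $\ell_0\ge16$, we
have $\ell_{j+1}\ge17\ell_j/16$, and so $j_*+1\le J$. For large $n$ we also
have $\varepsilon\ge t^{-4}$ and $32\le u\le t$.

\emph{Construction.} For $j<j_*$ put $q_j=2^{\lceil5\ell_j/4\rceil}\le M/2$.
Take the maps (A) from $M$ points to $M/q_j$ points, with error $\varepsilon$.
Their number $S$ is at most $D\le D'$. Assign them cyclically to the channels,
so that each map is used at most $2D'/S$ times. The level sets of the map
assigned to a channel are its \emph{buckets} at scale $j$. For $j=j_*$ put
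$q_j=M$ and use a single bucket.

Cut each bucket into cells of size $q_j$ and at most one smaller cell. This
gives at most $2M/q_j$ cells. Applying Lemma~\ref{l:paley} on each cell, and
padding with zeros, defines an isometry $\R^M\to\R^{4M}$ for each channel. Let
$G_j$ be the direct sum of these isometries over the channels. It acts on
arrays $z=(z_{i\sigma})\in\R^{M\times D'}$. Define
$$\Phi z=\frac{(z,G_0z,\dots,G_{j_*}z)}{\sqrt{j_*+2}},\qquad
F=\Phi\,(I_M\otimes E).$$
Then $F$ is an isometry with $N\le5JMD'\le10JKn$ rows.

\emph{Scales.} Let $x=(x_1,\dots,x_M)$ be a unit vector with $x_i\in\R^D$, and
put $w_i=|x_i|_2^2$. Represent each $x_i$ in the frame $E$. This gives an array
$z$ with
\begin{equation}\label{inner}
(I_M\otimes E)^Tz=x,\qquad z_{i\sigma}^2\le K^2w_i/D'.
\end{equation}
Partition the indices into the sets
$$\{i:Mw_i\le2^{\ell_0}\},\qquad
I_j=\{i:2^{\ell_j}<Mw_i\le2^{\ell_{j+1}}\}\ \ (j<j_*),\qquad
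I_{j_*}=\{i:Mw_i>2^{\ell_{j_*}}\}.$$
Let $z^{\rm low}$ be the restriction of $z$ to the first set, and let
$\mu_j=\sum_{i\in I_j}w_i$.

Fix $j<j_*$. The probability vector $p_i=w_i1_{\{i\in I_j\}}+(1-\mu_j)/M$
satisfies
$$p_i\le\frac{2^{9\ell_j/8+1}}M\le\frac{\varepsilon^4q_j}{c_0M},$$
because $2^{\ell_j/8}\ge2c_0/\varepsilon^4$. So \eqref{ext} applies with $k=1$.
Call a bucket \emph{heavy} if its $p$-mass exceeds $2q_j/M$, and \emph{light}
otherwise. The mass of a heavy bucket is at most twice its excess over $q_j/M$.
Hence the total mass of the heavy buckets is at most $2\varepsilon$ on average
over the $S$ maps. It is therefore at most $4\varepsilon$ on average over the
channels.

In a light bucket, the elements of $I_j$ have total weight at most $2q_j/M$.
Their number is thus at most $2q_j2^{-\ell_j}\le4q_j^{1/4}$. For $j=j_*$ the
single bucket has both properties, and we declare it light.

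\emph{Approximate representation.} Write the restriction of $z$ to $I_j$ as
$g^j+b^j$. Here $g^j$ keeps the pairs $(i,\sigma)$ for which $i$ lies in a light
bucket of channel $\sigma$. The arrays $b^j$ have disjoint supports, so
\eqref{inner} gives
$$\Big|\sum_jb^j\Big|_2^2\le4\varepsilon JK^2=\frac1{16}.$$
On each cell of each channel, $g^j$ has at most $4q_j^{1/4}$ nonzero entries
and squared length at most $2q_jK^2/(MD')$. Moreover $|g^j|_2^2\le K^2\mu_j$.
Lemma~\ref{l:paley} yields
$$|G_jg^j|_4^4\le\frac{140K^4\mu_j}{MD'}.$$
Let $\theta=48K^2\sqrt J$. Let $e^j$ be the part of $G_jg^j$ formed by the
entries that exceed $\theta/\sqrt{MD'}$ in absolute value. Then
$|e^j|_2^2\le140K^4\mu_j/\theta^2$. Since $\sum_j\mu_j\le1$, the Cauchy--Schwarz
inequality gives $\sum_j|e^j|_2\le1/4$. Consequently the vector
$$\zeta=\sqrt{j_*+2}\,
\big(z^{\rm low},\,G_0g^0-e^0,\,\dots,\,G_{j_*}g^{j_*}-e^{j_*}\big)$$
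satisfies $|\Phi^T\zeta-z|_2\le1/2$, and hence $|F^T\zeta-x|_2\le1/2$. Also
$$|\zeta|_\infty\le\frac{\sqrt{2J}\,\max(K2^{\ell_0/2},\theta)}{\sqrt{MD'}}
\le\frac{(KL(n))^C}{\sqrt N}.$$
Repeat the argument on the residual $x-F^T\zeta$ and sum the geometric series.
This gives an exact representation with twice the bound. \qed

\smallskip
We now prove the proposition. Write $\log_{(j)}$ for the $j$-fold iterated
logarithm. In Lemma~\ref{l:boot} we have $\log\log D=O(\log_{(3)}n)$. Thus (E)
provides an inner frame with $K=2^{O(\log_{(3)}n\,\log_{(4)}n)}\le t$. For all
large $n$, the lemma then gives an explicit frame for $\R^n$ with parameter
$2^{O(\log_{(3)}n\,\log_{(4)}n)}$.

In dimension $D$, this new frame has parameter
$2^{O(\log_{(4)}n\,\log_{(5)}n)}$, which is at most $L(n)$ for large $n$. Using
it as the inner frame in a second application of the lemma gives an
$L(n)^C$-frame. For bounded $n$, take the identity matrix and increase $C$. \qed

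\subsection{Proof of Proposition \ref{p:block}}
Let $\varepsilon=1/16$, and let $b$ be the least power of $2$ that is at least
$c_0\Gamma k/\varepsilon^4$. If $N\le b$, replace $b$ by $N$, take $M=R=1$, put
all indices in one cell, and set $Y^{(1)}=Y$. From now on $N>b$.

\emph{Construction.} Let $V$ be the least power of $8$ that is at least
$\Gamma^{18}k^9$. We distinguish two cases.
\begin{itemize}
\item If $Vb\le N$, put $T=Vb$ and $g=\lceil\sqrt{N/T}\rceil$, and take
permutations $\pi_1,\dots,\pi_V$ of $g^2$ points from (C).
\item Otherwise let $T$ be the least power of $2$ that is at least $N$. Redefine
$V=T/b\ge2$, and take $g=1$ with trivial permutations.
\end{itemize}
In both cases $N\le N':=g^2T\le4N$ and $\log T\le C\log(\Gamma k)$. The average
of the permutation matrices has norm at most $1/(\Gamma\sqrt k)$ on vectors of
mean zero.

Add zero rows to $Y$, and index its $N'$ rows by pairs $(i,u)$ with $i\le g^2$
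and $u\le T$. Take the maps $h_s$ of (A) from $T$ points to $V$ points, with
error $\varepsilon$. For each pair $(s,s')$, place the index $(i,u)$ in the
bucket
$$\big(\pi_{h_s(u)}(i),\ h_{s'}(u)\big).$$
There are $M=g^2V=N'/b$ buckets. Cut them into at most $2M$ cells of size at
most $b$, and discard the added indices. This gives $R=S^2$ partitions, with
$\log R\le CL(\Gamma k)^3$.

\emph{The buckets have nearly equal Gram matrices.} Let $(\varrho_u)_{u\le T}$
be matrices with $0\preceq\varrho_u\preceq aI$ and sum $\varrho$. We claim that
\begin{equation}\label{local}
\frac1S\sum_s\sum_w\Big\|\sum_{h_s(u)=w}\varrho_u-\frac\varrho V\Big\|_*
\le2\varepsilon\tr\varrho+\frac{2Ta}\Gamma .
\end{equation}
The left side is at most $2\tr\varrho$, which settles the case
$\tr\varrho\le Ta/\Gamma$. In the other case, apply \eqref{ext} to the matrices
$\varrho_u/\tr\varrho$. This is allowed because
$ak/\tr\varrho\le\Gamma k/(Vb)\le\varepsilon^4/(c_0V)$.

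Let $\rho_{iu}$ be the rank-one Gram matrix of row $(i,u)$ of $Y$. Put
$$\rho_i=\sum_u\rho_{iu},\qquad\rho=Y^TY,\qquad\mu=\tr\rho,\qquad
\Delta=2\varepsilon\mu+\frac{2N'a}\Gamma .$$
Summing \eqref{local} over $i$, we find $s$ such that the matrices
$\rho_i^{w}=\sum_{h_s(u)=w}\rho_{iu}$ satisfy
$\sum_{i,w}\|\rho_i^w-\rho_i/V\|_*\le\Delta$. Define
$$\rho'_i=\sum_w\rho^w_{\pi_w^{-1}(i)},\qquad
\bar\rho_i=\frac1V\sum_w\rho_{\pi_w^{-1}(i)} .$$
Then $\sum_i\|\rho'_i-\bar\rho_i\|_*\le\Delta$. Apply the expander bound to each
matrix entry, and use $\|\rho_i\|_F\le Ta$. We obtain
$$\sum_i\Big\|\bar\rho_i-\frac\rho{g^2}\Big\|_*
\le g\sqrt k\,\Big(\sum_i\Big\|\bar\rho_i-\frac\rho{g^2}\Big\|_F^2\Big)^{1/2}
\le\frac g\Gamma\Big(\sum_i\|\rho_i\|_F^2\Big)^{1/2}\le\frac{N'a}\Gamma .$$

The matrix $\rho'_i$ is the Gram matrix of the rows
$(\pi_{h_s(u)}^{-1}(i),u)$, one for each $u\le T$. So \eqref{local} applies to
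these groups of rows too. It gives $s'$ such that the Gram matrices $G_{iw}$ of
the buckets satisfy $\sum_{i,w}\|G_{iw}-\rho'_i/V\|_*\le\Delta$. By the triangle
inequality,
\begin{equation}\label{gram}
\sum_{i,w}\Big\|G_{iw}-\frac\rho M\Big\|_*\le\frac\mu4+\frac{5N'a}\Gamma .
\end{equation}

\emph{Removing the large directions.} For a bucket with Gram matrix $G$, let $Q$
be the spectral projection of $G$ on the eigenvalues above $2\beta/M$. Since
$\rho\preceq\beta I$, we have $\tr(\rho Q)/M\le\tr(GQ)/2$. Hence
$$\tr(GQ)\le2\tr\big((G-\rho/M)Q\big)\le2\|G-\rho/M\|_* .$$
Write $Y=Y^{\rm good}+Y^{\rm rest}$, by multiplying the rows of each bucket on
the right by $I-Q$ and by $Q$ respectively. On each bucket, and therefore on
each cell, $Y^{\rm good}$ has squared operator norm at most $2\beta/M$. By
\eqref{gram},
$$\|Y^{\rm rest}\|_F^2\le\tfrac12\|Y\|_F^2+10N'a/\Gamma .$$
The rows of $Y^{\rm rest}$ are no longer than those of $Y$. Also
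$\|Y^{\rm rest}\|^2\le\beta$, because $QGQ\preceq G$ for every bucket. So the
whole argument can be repeated with $Y^{\rm rest}$ in place of $Y$.

Initially $\|Y\|_F^2\le Na$. After $\lceil\log\Gamma\rceil$ rounds, the
remainder $Y^{(0)}$ satisfies $\|Y^{(0)}\|_F^2\le21N'a/\Gamma\le84Na/\Gamma$.
Let $Y^{(p)}$ be the sum of the good parts from the rounds that used the $p$th
partition. The triangle inequality gives the stated bound on its cells. \qed

\subsection{Proof of Theorem \ref{t:main}}
If $r>n/2$, observe all entries and take $\kappa=1$. Otherwise we may round $r$
up to a power of $2$, since \eqref{nsp} for a larger rank implies \eqref{nsp}
for a smaller one. Let $\mathcal K=\{1,2,4,\dots,r\}$ and
$\nu=|\mathcal K|=1+\log r$. Let $F\in\R^{N\times n}$ be the $K$-frame of
Proposition~\ref{p:frame}, with $2\le K\le L(n)^C$. Set
$$\beta=32K^2,\qquad\Gamma=2^{19}K^4\nu .$$

\emph{The measurements.} Fix $k\in\mathcal K$ and take $M,b,R$ from
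Proposition~\ref{p:block}. Let $\widetilde F$ consist of $R$ stacked copies of
$F/\sqrt R$, and group the rows of the $p$th copy according to the $p$th
partition. This is an isometry with $\widetilde M=2MR\le8RN/b$ cells. Put
$$\Theta=4R^2\beta\lceil\log\Gamma\rceil^2,\qquad
\delta=\frac{\sqrt k}{8\Theta\sqrt{r\nu}} .$$
Let $\A_k$ be the map that Proposition~\ref{p:sample} associates with
$\widetilde F$ and $\delta$. Define $\A=\nu^{-1/2}(\A_k)_{k\in\mathcal K}$. It
is a contraction with rank-one measurements.

We have $L(\Gamma k)^3\le CL(r)^3+CL(K)^3\le CL(r)^3+C\log K$. Therefore
$\nu$, $\Gamma$, $R$ and $\Theta$ are all at most $\Lambda^C$, and the
construction takes polynomial time. The number of measurements in $\A_k$ is at
most
$$C\widetilde Mb^2/\delta^2\le CRN\Gamma k\cdot\Theta^2\nu r/k\le nr\Lambda^C.$$
Hence $m\le nr\Lambda^C$. Since $b\ge k$, we also have
\begin{equation}\label{noise}
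\Theta\big(1+\delta\sqrt{\widetilde M}\big)\le\Theta+\sqrt{8RN/r}
\le\Theta'\sqrt{n/r},
\end{equation}
where $\Theta'\le\Lambda^C$ is the largest value of $\Theta+\sqrt{8RK}$ over
$k\in\mathcal K$.

\emph{Representing the singular vectors.} Fix $H$ and put
$$f=\max_{k\in\mathcal K}\frac{\|H_k\|_*}{\sqrt k}.$$
For $k\in\mathcal K$ and $k\le j<2k$ we have $\sigma_j(H)\le f/\sqrt k$. Thus
\begin{equation}\label{weak}
\|H_r\|_F\le\sqrt\nu\,f .
\end{equation}
Fix $k\in\mathcal K$. Let $U,U'\in\R^{n\times k}$ contain the first $k$ left and
right singular vectors of $H$, so that $\|H_k\|_*=\langle UU'^T,H\rangle$.

For each $\omega\in\{-1,1\}^k$ choose $z(\omega)$ with $F^Tz(\omega)=U\omega$ and
$|z(\omega)|_\infty\le K\sqrt{k/N}$. Let $Y$ be the average of
$z(\omega)\omega^T$ over $\omega$. Then $F^TY=U$. By Bessel's inequality, the
rows of $Y$ have squared length at most $a=K^2k/N$. Construct $Y'$ from $U'$ in
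the same way.

The matrix $Y^TY+Y'^TY'$ has trace at most $2K^2k$. Let $P$ be its spectral
projection on the eigenvalues not exceeding $\beta$. The rank of $I-P$ is less
than $k/16$, and it is zero if $k\le16$. By von Neumann's trace inequality,
\begin{equation}\label{term1}
\langle U(I-P)U'^T,H\rangle\le f\sqrt k/4 .
\end{equation}

Proposition~\ref{p:block} applies to $YP$ and to $Y'P$. Stack the matrices
$\sqrt R\,(YP)^{(p)}$, $p=1,\dots,R$, into $\widetilde Y$, and define
$\widetilde Y'$ likewise. On every cell, both have squared operator norm at most
$2R\beta\lceil\log\Gamma\rceil^2/M=\Theta/\widetilde M$. Moreover
$$UP=\widetilde F^T\widetilde Y+E,\qquad U'P=\widetilde F^T\widetilde Y'+E',$$
where $E$ and $E'$ have operator norm at most $\sqrt\beta$ and Frobenius norm at
most $K\sqrt{84k/\Gamma}$. It follows that
$$UPU'^T=\widetilde F^T\widetilde Y\widetilde Y'^T\widetilde F
+E(U'P)^T+(UP-E)E'^T .$$
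Each of the last two matrices has rank at most $k$. The sum of their Frobenius
norms is at most $3\sqrt\beta K\sqrt{84k/\Gamma}\le156K^2\sqrt{k/\Gamma}$. By
von Neumann's inequality and \eqref{weak}, their total inner product with $H$ is
at most
\begin{equation}\label{term2}
156K^2\sqrt{k/\Gamma}\,\|H_k\|_F\le f\sqrt k/4 .
\end{equation}

\emph{Conclusion.} Combine \eqref{term1}, \eqref{term2}, \eqref{sample} and
\eqref{noise}, and divide by $\sqrt k$. This gives
$$\frac{\|H_k\|_*}{\sqrt k}\le\frac f2+\frac{\|H\|_*}{8\sqrt{r\nu}}
+\Theta'\sqrt{\frac nr}\,|\A_k(H)|_2 .$$
Take the maximum over $k$, and use $|\A_k(H)|_2\le\sqrt\nu\,|\A(H)|_2$. We get
$$f\le\frac{\|H\|_*}{4\sqrt{r\nu}}+2\Theta'\sqrt{\frac{\nu n}r}\,|\A(H)|_2 .$$
By \eqref{weak}, this proves \eqref{nsp} with $\kappa=2\nu\Theta'\sqrt{n/r}$.
\qed

\subsection{Proof of Theorem \ref{t:rec}}
This is the usual deduction from a null space property. Put $H=\widehat X-X$ and
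$\lambda=4\sqrt r\,\kappa$. Mirsky's inequality gives
$$\|\widehat X\|_*\ge\sum_j|\sigma_j(X)-\sigma_j(H)|
\ge\|X\|_*-2e_r(X)+\|H\|_*-2\|H_r\|_* .$$
Since $\widehat X$ solves \eqref{est},
$$\|\widehat X\|_*-\|X\|_*\le\lambda\big(|\xi|_2-|\xi-\A(H)|_2\big)
\le\lambda\big(2|\xi|_2-|\A(H)|_2\big).$$
By \eqref{nsp}, $2\|H_r\|_*\le\frac12\|H\|_*+\frac\lambda2|\A(H)|_2$. Together
these inequalities yield
$$\|H\|_*+\lambda|\A(H)|_2\le4e_r(X)+4\lambda|\xi|_2,$$
which contains the first claim. Next,
$$\|H-H_r\|_F^2\le\frac{\|H_r\|_*\,e_r(H)}r\le\frac{\|H\|_*^2}{4r}.$$
With \eqref{nsp}, this gives
$\|H\|_F\le\frac3{4\sqrt r}\big(\|H\|_*+\lambda|\A(H)|_2\big)$, and the second
claim follows. \qed

\subsection{Proof of Theorem \ref{t:op}}
Apply Proposition~\ref{p:sample} to the $K$-frame of Proposition~\ref{p:frame}.
Use single rows as cells, and take $k=1$, $\Theta=K^2$ and $\delta=\epsilon/K^2$.
There are at most $CK^5n/\epsilon^2$ measurements. Let $Y$ and $Y'$ be Kashin
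representations of the leading singular vectors of $H$. Then \eqref{sample}
reads
$$\|H\|\le\epsilon\|H\|_*+(K^2+\epsilon\sqrt N)\,|\A(H)|_2 .$$
This proves the first claim, since $N\le Kn$ and $\epsilon\sqrt n\ge1$.

For the converse, let $\Pi$ be the orthogonal projection on the orthogonal
complement of the kernel. Its rank is at most $m$. On the kernel, the functional
$\langle E_{ij},\cdot\rangle$ has norm at most $\epsilon$ with respect to
$\|\cdot\|_*$. By the Hahn--Banach theorem there is $W$ with $\|W\|\le\epsilon$
such that $E_{ij}-W$ lies in the range of $\Pi$. Hence
$$\|\Pi E_{ij}\|_F\ge\frac{\langle E_{ij},E_{ij}-W\rangle}{\|E_{ij}-W\|_F}
\ge\frac{1-\epsilon}{1+\epsilon\sqrt n}\ge\frac1{4\epsilon\sqrt n}.$$
Summing the squares over $i$ and $j$ gives $m\ge n/(16\epsilon^2)$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}
Alexeev, B., A. Bandeira, M. Fickus and D. Mixon (2014). Phase retrieval with
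polarization. \emph{SIAM J. Imaging Sci.} 7.

Alon, N., J. Edmonds and M. Luby (1995). Linear time erasure codes with nearly
optimal recovery. \emph{FOCS}.

Apers, S., R. Edenhofer, B. Mathieu-Bloise and P. Mukhopadhyay (2026). Robust
subspace designs and the power of a unique small quantum witness.
arXiv:2610.06302.

Batson, J., D. Spielman and N. Srivastava (2012). Twice-Ramanujan sparsifiers.
\emph{SIAM J. Comput.} 41.

Belloni, A., V. Chernozhukov and L. Wang (2011). Square-root Lasso: pivotal
recovery of sparse signals via conic programming. \emph{Biometrika} 98.

Bhojanapalli, S. and P. Jain (2014). Universal matrix completion. \emph{ICML}.

Cand\`es, E. and Y. Plan (2011). Tight oracle inequalities for low-rank matrix
recovery from a minimal number of noisy random measurements. \emph{IEEE Trans.
Inform. Theory} 57.

De, A., C. Portmann, T. Vidick and R. Renner (2012). Trevisan's extractor in the
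presence of quantum side information. \emph{SIAM J. Comput.} 41.

Forbes, M. and A. Shpilka (2012). On identity testing of tensors, low-rank
recovery and compressed sensing. \emph{STOC}.

Goldreich, O. and A. Wigderson (1997). Tiny families of functions with random
properties. \emph{Random Structures Algorithms} 11.

Gross, D. (2011). Recovering low-rank matrices from few coefficients in any
basis. \emph{IEEE Trans. Inform. Theory} 57.

Guruswami, V., J. Lee and A. Razborov (2010). Almost Euclidean subspaces of
$\ell_1^N$ via expander codes. \emph{Combinatorica} 30.

Heiman, E., G. Schechtman and A. Shraibman (2014). Deterministic algorithms for
matrix completion. \emph{Random Structures Algorithms} 45.

Hoory, S., N. Linial and A. Wigderson (2006). Expander graphs and their
applications. \emph{Bull. Amer. Math. Soc.} 43.

Indyk, P. (2007). Uncertainty principles, extractors, and explicit embeddings of
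$\ell_2$ into $\ell_1$. \emph{STOC}.

Justesen, J. (1972). A class of constructive asymptotically good algebraic
codes. \emph{IEEE Trans. Inform. Theory} 18.

Kabanava, M., R. Kueng, H. Rauhut and U. Terstiege (2016). Stable low-rank
matrix recovery via null space properties. \emph{Inf. Inference} 5.

Kueng, R., H. Rauhut and U. Terstiege (2017). Low rank matrix recovery from rank
one measurements. \emph{Appl. Comput. Harmon. Anal.} 42.

K\"ummerle, C. and D. Mixon (2026). Explicit restricted isometries with
$k=m^{2/3-o(1)}$. arXiv:2611.14475.

Lyubarskii, Y. and R. Vershynin (2010). Uncertainty principles and vector
quantization. \emph{IEEE Trans. Inform. Theory} 56.

Recht, B., M. Fazel and P. Parrilo (2010). Guaranteed minimum-rank solutions of
linear matrix equations via nuclear norm minimization. \emph{SIAM Rev.} 52.

Reingold, O., S. Vadhan and A. Wigderson (2002). Entropy waves, the zig-zag graph
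product, and new constant-degree expanders. \emph{Ann. of Math.} 155.
\par}
\end{document}
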